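\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amscd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The Exterior Sutured TQFT]{A Short Proof that Sutured TQFT is Exterior Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fink showed that the exterior algebras of certain relative homology groups of surfaces form a \emph{sutured TQFT}, and that over $\Z_2$ this theory agrees with the one which Honda, Kazez and Mati\'{c} obtain from Sutured Floer Homology. We give short proofs of both theorems. The first reduces to the effect of forgetting one marked point. For the second, we show that each theory is the space of dividing sets modulo two local relations.
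\end{abstract}

\maketitle

\section{Introduction}

Near a convex surface, a contact structure is recorded by a multicurve, the \emph{dividing set} \cite{Giroux}. A dividing set $K$ on a surface $\Sigma$ with boundary also determines an $S^1$-invariant contact structure on $S^1\times\Sigma$, and hence an invariant \cite{HKM1} in Juh\'{a}sz's Sutured Floer homology \cite{juhasz}. In \cite{HKM}, Honda, Kazez and Mati\'{c} organize these invariants into a \emph{sutured TQFT}, which we call $\mathcal{SFH}$. In \cite{Fink}, Fink constructs a second such theory, $\mathcal{X}$, from singular homology alone.

\subsection{The two theories in brief}

A sutured TQFT gives a module $V(\Sigma)$ for each surface with signed boundary points $\al^{\pm}$, a \emph{contact element} $c(K)\in V(\Sigma)$ for each dividing set, and a map $\Phi_\tau$ for each way $\tau$ of gluing parts of $\partial\Sigma$ together. The chief requirement is that gluing maps preserve contact elements. In $\mathcal{X}$, the module is $\Lambda H_1(\Sigma,\al^+)$, and $c(K)$ is either zero or the product of a homology basis of the positive region of $K$.

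\subsection{Main results}

We reprove the two main theorems of \cite{Fink}; the precise statements are Theorems \ref{thm:tqft} and \ref{thm:equiv}.

\begin{theorem}\label{thm:A}
$\mathcal{X}$ satisfies the sutured TQFT axioms, over $\Z$ and over $\Z_2$.
\end{theorem}

\begin{theorem}\label{thm:B}
Over $\Z_2$, there is a unique equivalence from $\mathcal{SFH}$ to $\mathcal{X}$.
\end{theorem}

The original proof that gluing preserves contact elements uses a duality criterion for isolated regions, a rank count, adapted bases, and a division into cases according to which regions are isolated before and after gluing. We replace all of this by one observation, Lemma \ref{lem:forget}. We allow marked points anywhere on a surface; then contracting at one of them has the effect of forgetting it, whether or not any region is isolated.

The original proof of Theorem \ref{thm:B} builds a quadrangulation by induction on genus, defines a comparison map from it, and then checks that map on the remaining dividing sets, using a bypass relation established separately in each theory. We study one theory and one cut at a time, and the comparison map comes out with no choices. Beyond the axioms, we take two facts about $\mathcal{SFH}$ from \cite{HKM}, both also used in \cite{Fink}. They are stated in Definition \ref{defi:standard}. No result of \cite{Fink} is assumed.

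\subsection{Earlier work}

The construction of $\mathcal{X}$ is Fink's, and the geometric moves in Section \ref{sec:equiv} are known. Cutting along arcs and the bypass relation go back to \cite{HKM}. Removing intersections with an arc by bypasses is the inductive step in \cite{Fink}; compare Mathews's study of quadrangulations \cite{itsybitsy}. Mathews proved Theorem \ref{thm:skein} for $\mathcal{SFH}$ on disks in \cite{Mathews}. In \cite{Mathews2} he derived the bypass relation from a pairing of chord diagrams, and Lemma \ref{lem:disks} is a small version of that idea. Cooper \cite[Section 5]{Cooper} relates exterior algebras to Grothendieck groups of formal contact categories. Our contribution is Lemma \ref{lem:forget} as a route to the gluing theorem, and the shorter assembly of these ingredients.

\subsection{Organization}

Section \ref{sec:surf} fixes terminology. Section \ref{sec:assign} defines $\mathcal{X}$ and proves the gluing theorem. Section \ref{sec:tqft} checks the other axioms and proves the equivalence.

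\section{Surfaces, Dividing Sets, and Cuts}
\label{sec:surf}

\subsection{Sutured surfaces and dividing sets}

A \emph{sutured surface} is a compact oriented surface $\Sigma$ without closed components, together with a finite set of \emph{vertices} $\al^+\sqcup\al^-\subset\partial\Sigma$ that meets every boundary circle and alternates in sign along it. The vertices divide $\partial\Sigma$ into closed \emph{edges}. Each edge has one marked interior point, a \emph{suture}, which splits it into a positive and a negative half. We put $L(\Sigma)=|\al^+|-\chi(\Sigma)$, and write $D_n$ for a disk with $2n$ edges.

A \emph{dividing set} is a properly embedded $1$-manifold $K$ whose boundary is the set of sutures, and which splits $\Sigma$ into compact subsurfaces $R^{\pm}(K)\supset\al^{\pm}$, one on each side of every component of $K$. Thus $R^+(K)\cap\partial\Sigma$ is the union of the positive half-edges. Dividing sets are taken up to isotopy rel boundary. On a disk, those without closed components are called \emph{chord diagrams}.

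\subsection{Gluing and cutting}

Let $\gamma$ and $\gamma'$ be unions of edges, with no edge in common. A \emph{gluing} $\tau$ identifies the edges of $\gamma$ one-to-one with those of $\gamma'$, reversing orientation and preserving sutures and the signs of vertices. The quotient $\Sigma_\tau$ is required to have no closed components. Let $\phi:\Sigma\to\Sigma_\tau$ be the quotient map. Then $\Sigma_\tau$ is a sutured surface with $\al^{\pm}_\tau=\phi(\al^{\pm})\cap\partial\Sigma_\tau$. A dividing set $K$ gives a dividing set $K_\tau=\phi(K)$, with $R^+(K_\tau)=\phi(R^+(K))$. (Whether $\gamma$ and $\gamma'$ are allowed to share vertices makes no difference below.)

We call $\tau$ \emph{simple} if $\gamma$ and $\gamma'$ are two disjoint edges. A simple gluing is the reverse of cutting along a properly embedded arc from a positive vertex to a negative one.

\begin{lemma}\label{lem:cut}
Every sutured surface arises by a sequence of simple gluings from a disjoint union of copies of $D_1$ and $D_2$.
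\end{lemma}

\begin{proof}
A component that is not a disk contains a non-separating properly embedded arc. Slide its ends to vertices of opposite sign and cut. This lowers $b_1$, so eventually only disks remain. For $n\geq3$, one cut splits $D_n$ into $D_2$ and $D_{n-1}$.
\end{proof}

\section{The Exterior Assignments}
\label{sec:assign}

In this section, homology has coefficients in $\Bbbk=\Z$ or $\Z_2$. Maps induced on exterior algebras have the same names as the maps on homology.

\subsection{Forgetting a point}

Let $R$ be a compact surface without closed components, and let $P$ be any finite subset of $R$. Since $R$ is homotopy equivalent to a graph, $H_1(R,P)$ is free, and
\begin{equation}\label{eq:rank}
\operatorname{rank}H_1(R,P)=|P|-\chi(R)+\#\{\text{components of $R$ missing $P$}\}.
\end{equation}
Define $\omega(R,P)\in\Lambda H_1(R,P)$, up to sign, by
$$\omega(R,P)=\begin{cases}\text{a generator of }\Lambda^{top}H_1(R,P),&\text{if $P$ meets every component of $R$,}\\ 0,&\text{otherwise.}\end{cases}$$

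For $v\in P$, let $\partial_v:H_1(R,P)\to\Bbbk$ give the coefficient of $v$ in the boundary of a class. The exact sequence of the triple $(R,P,P-v)$ identifies $H_1(R,P-v)$ with $\ker\partial_v$. Let $\iota_v$ be contraction with $\partial_v$, that is, the antiderivation of $\Lambda H_1(R,P)$ extending $\partial_v$.

\begin{lemma}\label{lem:forget}
The map $\iota_v$ takes values in $\Lambda H_1(R,P-v)$, and
$$\iota_v\,\omega(R,P)=\pm\,\omega(R,P-v).$$
\end{lemma}

\begin{proof}
If $v$ is the only point of $P$ in its component of $R$, then $\partial_v=0$ and $P-v$ misses that component. So $\iota_v=0$ and $\omega(R,P-v)=0$.

Otherwise, take a path $e$ to $v$ from another point of $P$. Then $H_1(R,P)=\Bbbk e\oplus H_1(R,P-v)$, and $\iota_v(e\wedge x+y)=x$ for all $x,y\in\Lambda H_1(R,P-v)$. The sets $P$ and $P-v$ meet the same components, so $\omega(R,P)=\pm e\wedge\omega(R,P-v)$.
\end{proof}

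For $S\subset P$, let $\iota_S:\Lambda H_1(R,P)\to\Lambda H_1(R,P-S)$ be the composite of the $\iota_v$ for $v\in S$; their order affects only the sign. By the lemma,
\begin{equation}\label{eq:forget}
\iota_S\,\omega(R,P)=\pm\,\omega(R,P-S).
\end{equation}
An inclusion of surfaces $i:R\to R'$ preserves each $\partial_v$, so $i_*$ commutes with $\iota_S$.

\subsection{Contact elements and gluing maps}

\begin{defi}
The assignments of the theory $\mathcal{X}$ are
$$V(\Sigma)=\Lambda H_1(\Sigma,\al^+),\qquad c(K)=\pm\, i_*\,\omega(R^+(K),\al^+),\qquad \Phi_\tau=\pm\,\iota_S\circ\phi_*.$$
Here $i$ is the inclusion of $R^+(K)$, the map $\phi_*$ has target $\Lambda H_1(\Sigma_\tau,\phi(\al^+))$, and $S=\phi(\al^+)-\al^+_\tau$ is the set of positive vertices that end up in the interior of $\Sigma_\tau$.
\end{defi}

These are the assignments of \cite{Fink}. There, $c(K)$ is the part in degree $|\al^+|-\chi(R^+(K))$ of the image of a generator of $\Lambda^{top}H_1(R^+(K),\al^+)$, which agrees with our formula by \eqref{eq:rank}. The gluing map there is $\phi_*$ followed by contraction with a generator of $\Lambda^{top}(\operatorname{Im}\delta)$, where
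$$\delta:H^0(\phi(\al^+),\al^+_\tau)\to H^1(\Sigma_\tau,\phi(\al^+))$$
is the coboundary. As $H^0(\Sigma_\tau,\al^+_\tau)=0$, the map $\delta$ is injective. So the $\partial_v$ with $v\in S$ are a basis of its image, and that contraction is $\pm\iota_S$.

\subsection{The gluing theorem}

\begin{lemma}\label{lem:collapse}
Suppose that $R=R^+(K)$, or that $R=\Sigma$ and $\tau$ is simple. Then $\phi_*:H_*(R,\al^+)\to H_*(\phi(R),\phi(\al^+))$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $W=\al^+\cup(R\cap(\gamma\cup\gamma'))$. Only points of $W$ are identified, so $\phi$ induces a homeomorphism $R/W\to\phi(R)/\phi(W)$. The set $W$ is $\al^+$ with intervals attached at one end: half-edges in the first case, and the edges $\gamma,\gamma'$ in the second. The gluing identifies these intervals in pairs, matching their attached ends. Hence $W$ deformation retracts to $\al^+$, and $\phi(W)$ to $\phi(\al^+)$.
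\end{proof}

\begin{theorem}\label{thm:glue}
For every dividing set $K$ and gluing $\tau$, we have $\Phi_\tau(c(K))=\pm c(K_\tau)$.
\end{theorem}

\begin{proof}
Put $R=R^+(K)$ and $R_\tau=R^+(K_\tau)$. Lemma \ref{lem:collapse}, in degrees $0$ and $1$, shows that $\phi_*\omega(R,\al^+)=\pm\omega(R_\tau,\phi(\al^+))$. So by \eqref{eq:forget}, up to sign,
$$\iota_S\,\phi_*\,i_*\,\omega(R,\al^+)=i_*\,\iota_S\,\omega(R_\tau,\phi(\al^+))=i_*\,\omega(R_\tau,\al^+_\tau).\qedhere$$
\end{proof}

\section{The Axioms, and the Equivalence with SFH}
\label{sec:tqft}

\subsection{The axioms}

We use the formulation in \cite{Fink} of the properties found in \cite{HKM}.

\begin{defi}
A \emph{sutured TQFT} over $\Bbbk$ consists of free modules $V(\Sigma)$, elements $c(K)\in V(\Sigma)$, and linear maps $\Phi_\tau:V(\Sigma)\to V(\Sigma_\tau)$, the last two given up to sign, with the following properties.
\begin{enumerate}
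\item With $L=L(\Sigma)$, the module $V(\Sigma)$ is graded and is the sum of pieces of rank $\binom{L}{j}$ in grading $L-2j$, for $0\leq j\leq L$.
\item There is an isomorphism $V(\Sigma_1)\otimes V(\Sigma_2)\cong V(\Sigma_1\sqcup\Sigma_2)$ taking each $c(K_1)\otimes c(K_2)$ to $\pm c(K_1\sqcup K_2)$.
\item $c(K)=0$ whenever $K$ contains a contractible circle.
\item $\Phi_\tau(c(K))=\pm c(K_\tau)$.
\item Diffeomorphisms of sutured surfaces induce isomorphisms that preserve contact elements and intertwine gluing maps.
\end{enumerate}
\end{defi}

\begin{theorem}\label{thm:tqft}
$\mathcal{X}$ is a sutured TQFT over $\Bbbk$, for $\Bbbk=\Z$ and $\Bbbk=\Z_2$.
\end{theorem}

\begin{proof}
By \eqref{eq:rank}, $H_1(\Sigma,\al^+)$ has rank $L$, and placing $\Lambda^j$ in grading $L-2j$ gives (1). The wedge product gives (2), Theorem \ref{thm:glue} is (4), and naturality of homology gives (5).

For (3), put $R=R^+(K)$. We may assume that $\al^+$ meets every component of $R$, since otherwise $\omega(R,\al^+)=0$. A contractible circle $C\subset K$ is a boundary circle of some component of $R$. That component contains a vertex, so it has a second boundary circle. Hence $[C]\neq0$ in $H_1(R)\subset H_1(R,\al^+)$. But $i_*[C]=0$, so $i_*$ lowers the rank and kills the top exterior power.
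\end{proof}

\subsection{Small disks}

From here on $\Bbbk=\Z_2$, and there are no signs.

\begin{defi}\label{defi:standard}
A sutured TQFT over $\Z_2$ is \emph{standard} if
\begin{itemize}
\item[(a)] the chord diagram on $D_1$ has non-zero contact element, and
\item[(b)] $\Phi_\tau$ is an isomorphism whenever $\tau$ is simple.
\end{itemize}
\end{defi}

The theory $\mathcal{X}$ is standard. The element in (a) is $1$. For a simple gluing $S$ is empty, so $\Phi_\tau=\phi_*$, which is an isomorphism by Lemma \ref{lem:collapse}.

The theory $\mathcal{SFH}$ has $V(\Sigma)=SFH(-(S^1\times\Sigma),-(S^1\times(\al^+\cup\al^-)))$. It is a sutured TQFT by \cite[Section 7]{HKM}, and it satisfies (a) and (b) by Section 7.2 and Lemma 7.9 of that paper; see also \cite[Section 4]{Mathews2}. (The integral groups are free, so the statements over $\Z$ reduce modulo $2$.) This is all the Floer theory we need.

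Number the sutures of $D_3$ cyclically. Its five chord diagrams are
\begin{gather*}
U=12|34|56,\qquad U'=23|45|61,\\
T_1=14|23|56,\qquad T_2=25|34|61,\qquad T_3=36|45|12.
\end{gather*}
Three dividing sets on $\Sigma$ form a \emph{bypass triple} if they restrict to $T_1,T_2,T_3$ on some disk in the interior of $\Sigma$ and coincide outside it.

\begin{lemma}\label{lem:disks}
In a standard theory, the contact elements of the chord diagrams form a basis of $V(D_n)$ for $n=1,2$, and the contact elements of any bypass triple sum to zero.
\end{lemma}

\begin{proof}
By (1), $V(D_n)$ has dimension $2^{n-1}$, so (a) settles $n=1$. Let $n=2$ or $3$, and let $J$ be a chord diagram on $D_n$. Take a mirror copy of $D_n$ carrying $J$, and glue it to $D_n$ along all edges but one. The result is $D_1$, so tensoring with the contact element of the mirror diagram and gluing defines a linear map $\lambda_J:V(D_n)\to V(D_1)=\Z_2$.

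A chord diagram $K$ and the mirror of $J$ form a union of circles on the double of $D_n$, and the unglued edge opens one of them. By (3), (4) and (a), $\lambda_J(c(K))=1$ exactly when there is only one circle. As $n\leq3$, if there are several circles then one of them uses just one chord from each side. Therefore
$$\lambda_J(c(K))=1\iff J\text{ and }K\text{ have no chord in common}.$$

For $n=2$, this shows that the two contact elements are independent. For $n=3$, five vectors in a $4$-dimensional space satisfy a non-trivial relation
$$u\,c(U)+u'c(U')+t_1c(T_1)+t_2c(T_2)+t_3c(T_3)=0.$$
Applying $\lambda_{U'}$ and $\lambda_U$ gives $u=u'=0$, and applying the $\lambda_{T_j}$ gives $t_1=t_2=t_3$. So $c(T_1)+c(T_2)+c(T_3)=0$. Any bypass triple is obtained by gluing $T_1,T_2,T_3$ to a fixed dividing set on the complement of a disk, so (2) and (4) finish the proof.
\end{proof}

\subsection{The equivalence}
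\label{sec:equiv}

Let $B(\Sigma)$ be the $\Z_2$-vector space generated by the dividing sets on $\Sigma$, with two relations: a dividing set containing a contractible circle is zero, and every bypass triple sums to zero. Both relations take place in interior disks, so $K\mapsto K_\tau$ defines a map $\tau_*:B(\Sigma)\to B(\Sigma_\tau)$. In a standard theory, (3) and Lemma \ref{lem:disks} show that $K\mapsto c(K)$ defines a map $c:B(\Sigma)\to V(\Sigma)$.

\begin{theorem}\label{thm:skein}
In a standard theory, $c:B(\Sigma)\to V(\Sigma)$ is an isomorphism for every $\Sigma$.
\end{theorem}

\begin{proof}
If $\Sigma$ is a disjoint union of copies of $D_1$ and $D_2$, then $B(\Sigma)$ is spanned by the unions of chord diagrams, and their contact elements form a basis by Lemma \ref{lem:disks} and (2). By Lemma \ref{lem:cut}, it remains to pass from $\Sigma$ to $\Sigma_\tau$ for a simple gluing $\tau$. In the commutative square
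$$\begin{CD}
B(\Sigma) @>{\tau_*}>> B(\Sigma_\tau)\\
@V{c}VV @VV{c}V\\
V(\Sigma) @>{\Phi_\tau}>> V(\Sigma_\tau)
\end{CD}$$
the left and bottom maps are isomorphisms. If $\tau_*$ is onto, then the right map is an isomorphism too.

To see that $\tau_*$ is onto, let $K$ be a dividing set on $\Sigma_\tau$ transverse to the arc $\ell=\phi(\gamma)$. The ends of $\ell$ have opposite signs, so $m=|K\cap\ell|$ is odd. If $m=1$, isotope the intersection point to the image of the suture and cut along $\ell$; this shows that $K$ is in the image of $\tau_*$. If $m\geq3$, take a thin disk around a piece of $\ell$ containing three consecutive intersection points. In this disk $K$ is $T_2$, with $\ell$ separating the sutures $1,2,3$ from $4,5,6$. Each of $T_1$ and $T_3$ can be drawn to cross $\ell$ once. So in $B(\Sigma_\tau)$, $K$ is the sum of two dividing sets that meet $\ell$ in $m-2$ points, and we conclude by induction on $m$.
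\end{proof}

Following \cite{Fink}, an \emph{equivalence} between theories $\mathcal{F}$ and $\mathcal{G}$ over $\Z_2$ is a family of isomorphisms $H_\Sigma:V^{\mathcal{F}}(\Sigma)\to V^{\mathcal{G}}(\Sigma)$ such that $H_\Sigma(c^{\mathcal{F}}(K))=c^{\mathcal{G}}(K)$ for all $K$, and $H_{\Sigma_\tau}\Phi^{\mathcal{F}}_\tau=\Phi^{\mathcal{G}}_\tau H_\Sigma$ for all $\tau$.

\begin{theorem}\label{thm:equiv}
There is a unique equivalence between any two standard theories $\mathcal{F}$ and $\mathcal{G}$. In particular, this holds for $\mathcal{SFH}$ and $\mathcal{X}$ over $\Z_2$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:skein}, $H_\Sigma=c^{\mathcal{G}}\circ(c^{\mathcal{F}})^{-1}$ is an isomorphism, and it is the only linear map that preserves contact elements. For any gluing $\tau$, both $H_{\Sigma_\tau}\Phi^{\mathcal{F}}_\tau$ and $\Phi^{\mathcal{G}}_\tau H_\Sigma$ send $c^{\mathcal{F}}(K)$ to $c^{\mathcal{G}}(K_\tau)$. The $c^{\mathcal{F}}(K)$ span, so the two maps agree.
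\end{proof}

Theorem \ref{thm:equiv} also contains the uniqueness corollary of \cite{Fink}, without its hypothesis on $D_2$.

\end{document}
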